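# Multilinear Kakeya and restriction by the second derivative test

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of the multilinear Kakeya theorem of Bennett, Carbery and Tao, with no loss in the full non-endpoint range. We put weights on the tubes and maximise the integral over the weights. The second derivative test shows that the maximising integrand, viewed as a probability density, has bounded variance. Chebyshev's inequality finishes the proof. The same argument proves the multilinear restriction theorem directly, for $C^2$ surfaces and with no loss away from the endpoint.

## 1. Introduction

### The theorems

Fix $d\ge2$ and let $0<\delta\le 1$. A *$\delta$-tube* $T\subset\mathbb R^d$ is a box with $d-1$ sides of length $\delta$ and one side of length $1$, the latter parallel to a unit vector $e(T)$. Finite families $\mathbb T_1,\dots,\mathbb T_d$ of $\delta$-tubes, with repetitions allowed, are *$\nu$-transversal* if
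$$|\det(e(T_1),\dots,e(T_d))|\ge\nu>0\qquad\text{whenever }T_j\in\mathbb T_j .$$
This includes the setting of [BCT], where the directions in $\mathbb T_j$ lie in a small fixed neighbourhood of the basis vector $e_j$.

**Theorem A** ([BCT, Theorem 1.15]). *For $\nu$-transversal families and $\frac d{d-1}<q\le\infty$,*
$$\Big\|\prod_{j=1}^d\sum_{T\in\mathbb T_j}1_T\Big\|_{L^{q/d}(\mathbb R^d)}\le C_{d,q,\nu}\prod_{j=1}^d\big(\delta^{d/q}\,\#\mathbb T_j\big).$$
*Moreover, for every $\varepsilon>0$,*
$$\Big\|\prod_{j=1}^d\sum_{T\in\mathbb T_j}1_T\Big\|_{L^{1/(d-1)}(B(0,1))}\le C_{d,\varepsilon,\nu}\,\delta^{-\varepsilon}\prod_{j=1}^d\big(\delta^{d-1}\,\#\mathbb T_j\big).$$

Next let $U_j\subset\mathbb R^{d-1}$ be compact, and let $\Sigma_j:U_j\to\mathbb R^d$ have $C^2$ norm at most $A$. By this we mean that $\Sigma_j$ has a $C^2$ extension to $\mathbb R^{d-1}$ whose derivatives of order at most two are bounded by $A$. Let $Y_j=\partial_1\Sigma_j\wedge\dots\wedge\partial_{d-1}\Sigma_j$, viewed as a normal vector, and assume that
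$$|\det(Y_1(y_1),\dots,Y_d(y_d))|\ge\nu\qquad\text{whenever }y_j\in U_j.$$
Put $\mathcal E_jg(x)=\int_{U_j}e^{ix\cdot\Sigma_j(y)}g(y)\,dy$.

**Theorem B.** *The following hold with constants depending only on $d,A,\nu$, the domains $U_j$ and the exponents.*

*(i) If $p>\frac1{d-1}$, then*
$$\Big\|\prod_j\mathcal E_jg_j\Big\|_{L^{2p}(\mathbb R^d)}\le C\prod_j\|g_j\|_{L^2(U_j)}.$$

*(ii)* ([BCT, Theorem 1.16]) *If $\varepsilon>0$, $q\ge\frac{2d}{d-1}$ and $r'\le\frac{d-1}dq$, then for all $R\ge1$*
$$\Big\|\prod_j\mathcal E_jg_j\Big\|_{L^{q/d}(B(0,R))}\le C_\varepsilon R^\varepsilon\prod_j\|g_j\|_{L^r(U_j)}.$$

### Previous proofs

Bennett, Carbery and Tao proved Theorem A with a heat-flow monotonicity formula, derived for integer exponents and then extrapolated. Tao [T] recast this argument using virtual integration.

Guth's short proof [G2] uses the Loomis–Whitney inequality and induction on scales. It loses a factor $\delta^{-\varepsilon}$, so it gives the second assertion of Theorem A but not the first.

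The first assertion also follows from Guth's stronger endpoint theorem [G1], whose proof uses the polynomial method and algebraic topology. Carbery and Valdimarsson [CV] reduced the topological input to the Borsuk–Ulam theorem. Another route to the endpoint is to apply Serre's determinant inequality [S] to a weighted sum of the tensors $1_T\,e(T)\otimes e(T)$. That inequality rests on optimal transport or the Monge–Ampère equation. See [DP] for recent Kakeya-type inequalities for vector fields.

Theorem B(ii) was deduced from Theorem A in [BCT] by a further induction on scales. Bejenaru [B1] gave a direct inductive proof for more regular surfaces. Theorem B(i) was proved by Tao [T] using heat flow; see also the $\varepsilon$-removal argument of [B2]. Tao assumes bounds on a large number of derivatives and suggests that two should suffice.

### What is new

The contribution is the method of proof.

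* Section 2 proves all of Theorem A from Lagrange multipliers, the second derivative test, and the inequalities of Cauchy–Schwarz, Hölder and Chebyshev. It uses no flow, induction on scales, Loomis–Whitney inequality, topology or transport.
* The same proof gives a loss-free bound for tubes around Lipschitz graphs of slope $\eta$, whenever $p(d-1)(1-\eta^2)>1$, where $p=q/d$. For such tubes, [G2, §3] gives an estimate with an $\varepsilon$-loss.
* Section 3 proves Theorem B by the same scheme, with only $C^2$ bounds. It uses no wave packets, induction on scales or Kakeya estimate.

We do not recover Guth's loss-free endpoint, which is not part of the theorems of [BCT]. No result from the papers above is used in the proofs.

Some ingredients are borrowed. The reduction to nearly axis-parallel directions and the device of choosing a random tube through a point are in [BCT]. The derivation of (3) below is analogous to the linearisation by which hypercontractivity bounds maximal correlation [AG].

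### Notation

Throughout the proofs, $\frac1{d-1}<p<\infty$ and
$$\theta=\Big(1-\frac1{p(d-1)}\Big)^{1/2}\in(0,1).$$
For a random variable $Z$ we write $\|Z\|_2=(\mathbb E|Z|^2)^{1/2}$.

Both proofs end with the same observation. Suppose that a random point $X\in\mathbb R^d$ has density at most $1/M$, and that each coordinate satisfies $\|X_l\|_2\le\sigma$. By Chebyshev's inequality, $X$ lies in $B(0,\sqrt{2d}\,\sigma)$ with probability at least $\frac12$. Hence
$$M\le 2\,|B(0,\sqrt{2d}\,\sigma)|=c_d\,\sigma^d.\tag{1}$$

## 2. Multilinear Kakeya

Call a bounded measurable set $T\subset\mathbb R^d$ a *$(j,\eta)$-tube* if for each $k\ne j$ there is an $\eta$-Lipschitz function $\gamma_{T,k}:\mathbb R\to\mathbb R$ such that
$$|x_k-\gamma_{T,k}(x_j)|\le1\qquad\text{for all }x\in T.$$
This notion is translation invariant. For Theorem A, affine functions $\gamma_{T,k}$ suffice.

**Proposition 1.** *Let $0\le\eta<\theta$. For each $j$, let $\mathbb T_j$ be a finite family of $(j,\eta)$-tubes, with weights $w_T\ge0$ satisfying $\sum_{T\in\mathbb T_j}w_T=1$. Put $f_j=\sum_{T\in\mathbb T_j}w_T1_T$. Then*
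$$\Phi(w):=\int_{\mathbb R^d}\prod_{j=1}^df_j^{\,p}\le c_d\,(\theta-\eta)^{-d}.$$

**Proof.** The function $\Phi$ is continuous on the compact set of admissible weights. So we may assume that $w$ is a maximiser and that $M=\Phi(w)>0$. Delete the tubes of weight zero. Then $\Phi$ is smooth near $w$: splitting the integral over the cells of the Venn diagram of the tubes writes it as a finite linear combination of products of powers of positive linear forms.

Choose a random point $X$ with density $M^{-1}\prod_jf_j^p$. This density is at most $1/M$. Given $X$, choose for each $j$ a random tube $T_j\in\mathbb T_j$ containing $X$, according to the rule
$$\mathbb P(T_j=T\mid X)=\frac{w_T1_T(X)}{f_j(X)}.$$
Translate so that $\mathbb EX=0$, and fix an index $k$ for which $\sigma:=\|X_k\|_2$ is largest. By (1), it suffices to prove that $\sigma\le(\theta-\eta)^{-1}$.

*First derivative.* For $T\in\mathbb T_j$,
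$$\mathbb P(T_j=T)=\mathbb E\,\frac{w_T1_T(X)}{f_j(X)}=\frac{w_T}{pM}\,\frac{\partial\Phi}{\partial w_T}.$$
By Lagrange's condition, $\partial\Phi/\partial w_T$ is the same for all $T\in\mathbb T_j$. Since the probabilities and the weights both sum to $1$,
$$\mathbb P(T_j=T)=w_T.\tag{2}$$

*Second derivative.* For $j\neq k$ and $T\in\mathbb T_j$, put
$$b_T=\mathbb E[X_k\mid T_j=T],\qquad B_j=b_{T_j}=\mathbb E[X_k\mid T_j],\qquad Z_j=\mathbb E[B_j\mid X].$$
By (2), $\sum_{T\in\mathbb T_j}w_Tb_T=\mathbb EX_k=0$. So for small real $t$ we obtain admissible weights by replacing $w_T$ with $w_T(1+tb_T)$ in every family except $\mathbb T_k$. This multiplies $f_j(X)$ by $1+tZ_j$. It therefore multiplies $\Phi$ by
$$\mathbb E\prod_{j\ne k}(1+tZ_j)^p.$$
This expression has a maximum at $t=0$, where its second derivative is $p^2\|\sum_{j\ne k} Z_j\|_2^2-p\sum_{j\ne k}\|Z_j\|_2^2$. Hence
$$p\,\Big\|\sum_{j\ne k}Z_j\Big\|_2^2\le\sum_{j\ne k}\|Z_j\|_2^2\le\sum_{j\ne k}\|B_j\|_2^2=:S.$$
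Also $\mathbb E[X_kZ_j]=\mathbb E[X_kB_j]=\|B_j\|_2^2$. Summing over $j\ne k$ and applying Cauchy–Schwarz gives $S\le\sigma\sqrt{S/p}$. Thus
$$p\sum_{j\ne k}\|B_j\|_2^2\le\sigma^2.\tag{3}$$

*Geometry.* Let $j\ne k$. Since $X\in T_j$,
$$|X_k-\gamma_{T_j,k}(0)|\le1+\eta|X_j|.$$
Now $B_j$ is the orthogonal projection of $X_k$ onto the functions of $T_j$, and $\gamma_{T_j,k}(0)$ is one such function. Therefore
$$\sigma^2-\|B_j\|_2^2=\|X_k-B_j\|_2^2\le(1+\eta\sigma)^2.\tag{4}$$

Combining (3) and (4) gives
$$p(d-1)\big(\sigma^2-(1+\eta\sigma)^2\big)\le\sigma^2.$$
This says exactly that $\theta\sigma\le1+\eta\sigma$, as required. ∎

It remains to make the standard change of coordinates.

**Proof of Theorem A.** The case $q=\infty$ is trivial. Otherwise put $p=q/d$ and $\eta=\theta/2$. The first assertion is
$$\int_{\mathbb R^d}\prod_j\Big(\sum_{T\in\mathbb T_j}1_T\Big)^p\le C\delta^d\prod_j(\#\mathbb T_j)^p.\tag{5}$$

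Split each family into boundedly many subfamilies whose direction sets have diameter at most $\tau$, where $\tau=\tau(d,p,\nu)$ is chosen below. Since $(\sum_{n=1}^Na_n)^p\le N^p\sum_n a_n^p$ for $a_n\geq 0$, it suffices to treat one nonempty subfamily for each $j$.

Pick a direction $v_j$ from the $j$th subfamily, and define a linear map $L$ by $Lv_j=e_j$. By transversality and Cramer's rule, $\|L\|\le\Lambda=\Lambda(d,\nu)$. Also $|\det L|\ge1$. Take $\tau=\eta/(2\Lambda)$.

If $T$ is in the $j$th subfamily, then $|Le(T)-e_j|\le\eta/2$. So $LT$ lies within distance $\Lambda\sqrt d\,\delta$ of a line whose slopes over the $x_j$-axis are at most $\eta$. Hence $(2\Lambda\sqrt d\,\delta)^{-1}LT$ is a $(j,\eta)$-tube. Proposition 1 with equal weights now gives (5), the factor $\delta^d$ coming from the Jacobian.

For the second assertion, Hölder's inequality on $B(0,1)$ and (5) bound the left side by $C\delta^{d/p}\prod_j\#\mathbb T_j$ for every $p>\frac1{d-1}$. Choose $p$ with $d/p\ge d(d-1)-\varepsilon$. ∎

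## 3. Multilinear restriction

We repeat the argument with unit vectors in a Hilbert space in place of weights. Integration by parts replaces the geometric step.

Let $\omega$ be the probability measure on $\mathbb R^{d-1}$ with density proportional to $e^{-|\xi|}$. This weight lets us integrate by parts without boundary terms. Let $H=L^2(\omega)$, with norm $\|\cdot\|$.

For each $j$, label the coordinates of $\mathbb R^{d-1}$ as $\xi=(\xi_k)_{k\ne j}$. Given a real function $\varphi_j\in C^2(\mathbb R^{d-1})$, let $\Gamma_j(\xi)\in\mathbb R^d$ be the point with $j$th coordinate $\varphi_j(\xi)$ and other coordinates $\xi_k$. Define
$$E_jg(x)=\int e^{ix\cdot\Gamma_j(\xi)}g(\xi)\,d\omega(\xi).$$
The function $E_jg$ is continuous, and $|E_jg|\le\|g\|$.

**Proposition 2.** *There is $\eta=\eta(d,p)\in(0,\frac12]$ with the following property. If $|\partial_k\varphi_j|\le\eta^2$ and $|\partial_k^2\varphi_j|\le A$ for all $k\ne j$, then*
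$$\int_{\mathbb R^d}\prod_j|E_jg_j|^{2p}\le C_{d,p,A}\qquad\text{whenever all }\|g_j\|\le1.$$

**Proof.** Fix a closed ball $Q$, and let $M$ be the supremum of $\int_Q\prod_j|E_jg_j|^{2p}$ over $\|g_j\|\le1$. We bound $M$ independently of $Q$, and may assume that $M>0$.

Weak convergence of $g_j$ implies bounded pointwise convergence of $E_jg_j$. So the supremum is attained, necessarily at unit vectors $g_j$. Put $u_j=E_jg_j$, and let $X$ have density
$$M^{-1}1_Q\prod_j|u_j|^{2p}\le1/M.$$
By translating $Q$ and modulating the $g_j$, we may assume that $\mathbb EX=0$. Fix $k$ for which $\sigma=\|X_k\|_2$ is largest. By (1), it suffices to bound $\sigma$.

*Step 1: the variations.* For $h\in H$, define the random variable
$$K_jh=\frac{E_jh(X)}{u_j(X)}.$$
It is defined almost surely, and $K_jg_j=1$. If $h_j\perp g_j$ and $c,t\in\mathbb C$, then maximality, tested on the functions $g_j+th_j$, gives
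$$\mathbb E\,\Big|(1+ct)\prod_j(1+tK_jh_j)\Big|^{2p}\le|1+ct|^{2p}\prod_j\big(1+|t|^2\|h_j\|^2\big)^p.\tag{6}$$

Since $u_j$ may vanish, we average over circles instead of differentiating. For a polynomial $P(t)=1+\beta t+\cdots$, the mean of $|P|^{2p}$ on the circle $|t|=\rho$ is at least $1$, by subharmonicity. As $\rho\to0$, this mean equals $1+p^2|\beta|^2\rho^2+O(\rho^4)$, by Parseval's identity for $P^p=1+p\beta t+\cdots$.

Average (6) over $|t|=\rho$, subtract $1$, divide by $p^2\rho^2$, and let $\rho\to0$. Fatou's lemma gives
$$\Big\|c+\sum_jK_jh_j\Big\|_2^2\le|c|^2+\frac1p\sum_j\|h_j\|^2.\tag{7}$$
We draw three consequences.

First, decomposing any $h\in H$ as $cg_j+h_j$ shows that $K_j:H\to L^2(\mathbb P)$ has norm at most $\max(1,p^{-1/2})\le\sqrt d$.

Second, since $c$ is arbitrary, the cross term on the left of (7) must vanish. Thus $\mathbb EK_jh=0$ for $h\perp g_j$. Hence $\mathbb EK_jh=\langle h,g_j\rangle$ for every $h$, that is,
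$$K_j^*1=g_j.\tag{8}$$

Third, put $a_j=K_j^*X_k$. Then $\langle a_j,g_j\rangle=\mathbb EX_k=0$. By Cauchy–Schwarz and (7),
$$S:=\sum_{j\ne k}\|a_j\|^2=\mathbb E\Big[X_k\sum_{j\ne k}K_ja_j\Big]\le\sigma\sqrt{S/p}.$$
This gives the analogue of (3):
$$p\sum_{j\ne k}\|a_j\|^2\le\sigma^2.\tag{9}$$

*Step 2: integration by parts.* Below, $C$ denotes constants depending only on $d$, and $C'$ denotes constants depending only on $d,A,\eta$. We prove the analogue of (4):
$$\sigma^2-\|a_j\|^2\le C\eta\sigma^2+C'\sigma\qquad(j\ne k).\tag{10}$$
Fix $j\ne k$, and drop the subscript $j$ from $E,K,\Gamma,g,u,a$. Put $m=\partial_k\varphi_j$. Then $|m|\le\eta^2$, $|\partial_km|\le A$, and $\partial_k(x\cdot\Gamma)=x_k+mx_j$.

For $y\in Q$, the function $h=e^{-iy\cdot\Gamma}$ satisfies $Eh(y)=1$. By compactness, finitely many such $h$ satisfy $\sum|Eh|\ge\frac12$ on $Q$. Hence $1/|u(X)|\le2\sum|Kh|$ is square integrable. Fubini's theorem now gives, for $G\in L^2(\mathbb P)$,
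$$K^*G(\xi)=\mathbb E\Big[G\,e^{-iX\cdot\Gamma(\xi)}\big/\,\overline{u(X)}\Big].$$
Since $X$ is bounded, (8) shows that $g$ is bounded and $C^1$, with bounded gradient, and that
$$i\partial_kg=a+m\,K^*X_j.\tag{11}$$
Both $a$ and $K^*X_j$ have norm at most $\sqrt d\,\sigma$.

Define $Dh=i\big(\partial_kh-\frac{\xi_k}{|\xi|}h\big)$. If $h\in C^1$ and $h,\partial_kh$ are bounded, then integration by parts gives
$$E(Dh)(x)=x_k\,Eh(x)+x_j\,E(mh)(x).\tag{12}$$
For $n\ge0$ let $\psi_n=D(m^ng)$. By (11) and the product rule,
$$\|\psi_0-a\|\le C\eta^2\sigma+1,\qquad\|\psi_n\|\le\eta^{2n}(C\sigma+1)+nA\eta^{2n-2}\quad(n\ge1).\tag{13}$$

On the event $\Omega=\{|X_k|>\eta|X_j|\}$, put $\lambda=-X_j/X_k$, so that $|\lambda|<1/\eta$. There (12) reads
$$K\psi_n=X_k\big(K(m^ng)-\lambda K(m^{n+1}g)\big).$$
Multiply by $\lambda^n$ and sum over $n$. The sum telescopes. Since $Kg=1$ and $|\lambda^nK(m^ng)|\le\eta^n/|u(X)|\to0$, we obtain
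$$X_k=\sum_{n\ge0}\lambda^nK\psi_n\qquad\text{on }\Omega.$$
By (13) and $\eta\le\frac12$,
$$\|1_\Omega(X_k-Ka)\|_2\le\sqrt d\,\Big(\|\psi_0-a\|+\sum_{n\ge1}\eta^{-n}\|\psi_n\|\Big)\le C\eta\sigma+C'.$$
We also have $\|1_{\Omega^c}X_k\|_2\le\eta\|X_j\|_2\le\eta\sigma$ and $\|X_k-Ka\|_2\le C\sigma$. Splitting the expectation over $\Omega$ and $\Omega^c$ gives
$$\sigma^2-\|a\|^2=\mathbb E\big[X_k(X_k-Ka)\big]\le\sigma(C\eta\sigma+C')+\eta\sigma\cdot C\sigma.$$
This proves (10).

*Step 3: conclusion.* Inequalities (9) and (10) give $\theta^2\sigma\le C\eta\sigma+C'$. Choose $\eta\le\frac12$ so that $C\eta\le\theta^2/2$. Then $\sigma\le2C'/\theta^2$. ∎

What remains is a routine localisation and interpolation.

**Proof of Theorem B(i).** Cut each $U_j$ into boundedly many pieces of diameter at most $\tau$, where $\tau$ is chosen below. As before, it suffices to treat functions $g_j$ supported on one piece each. The implied constants that follow do not depend on $\tau$.

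Pick $y_j$ in the $j$th piece, and let $L$ be the matrix with rows $Y_j(y_j)$. Then $\|L\|$ and $\|L^{-1}\|$ are $O(1)$. The substitution $x=L^{\mathsf T}z$ replaces each $\Sigma_j$ by $L\Sigma_j$. The $j$th component of $L\Sigma_j$ has zero gradient at $y_j$. Let $F_j$ consist of the other $d-1$ components.

The singular values of $D\Sigma_j(y_j)$ are $O(1)$, and their product is $|Y_j(y_j)|\gtrsim1$. So they are comparable to $1$. The same is true of $DF_j(y_j)$, because $|DF_j(y_j)v|=|LD\Sigma_j(y_j)v|$ for all $v$.

By the inverse function theorem, we may use $\xi=F_j(y)$ as the variable on a ball of radius $\gtrsim1$ about $\xi^0=F_j(y_j)$, with uniform $C^2$ bounds. In this variable, $L\Sigma_j$ is the graph of a function $\phi$ with $\nabla\phi(\xi^0)=0$ and $D^2\phi=O(1)$. For small $\tau$, our piece is mapped into a ball $B(\xi^0,C_0\tau)$ with $C_0=O(1)$.

Fix a smooth function $\chi$ that equals $1$ on $B(0,1)$ and is supported in $B(0,2)$. Set
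$$\varphi_j(\xi)=\phi(\xi^0)+\chi\Big(\frac{\xi-\xi^0}{C_0\tau}\Big)\big(\phi(\xi)-\phi(\xi^0)\big).$$
For small $\tau$, this function is defined on all of $\mathbb R^{d-1}$ and agrees with $\phi$ on the image of the piece. By Taylor's theorem, $\nabla\varphi_j=O(\tau)$ and $D^2\varphi_j=O(1)$. Choose $\tau$ so that $|\nabla\varphi_j|\le\eta^2$.

On the piece and its image, the Jacobian of $F_j$ and the density of $\omega$ are comparable to $1$. Absorbing them into $g_j$, we can write $\mathcal E_jg_j(L^{\mathsf T}z)=E_j\tilde g_j(z)$ with $\|\tilde g_j\|\lesssim\|g_j\|_{L^2(U_j)}$. Proposition 2 completes the proof. ∎

**Proof of Theorem B(ii).** The case $q=\infty$ follows from $|\mathcal E_jg|\le\|g\|_{L^1}$. Otherwise put $s=\frac{d-1}dq\ge2$. We claim that for every $p>\frac1{d-1}$,
$$\Big\|\prod_j\mathcal E_jg_j\Big\|_{L^{ps}(\mathbb R^d)}\le C\prod_j\|g_j\|_{L^{s'}}.\tag{14}$$
For $s=2$ this is (i). For $s>2$ it follows by the usual complex interpolation, which we include because the target exponent may be less than $1$.

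By density and Fatou's lemma, we may take the $g_j$ simple, with $\|g_j\|_{L^{s'}}=1$. For $0\le\operatorname{Re}z\le1$ put
$$G_z=\prod_j\mathcal E_j\big(|g_j|^{s'(1-z/2)}\operatorname{sgn}g_j\big).$$
For each $x$, the function $G_z(x)$ is bounded and holomorphic in $z$. For real $t$ we have $|G_{it}|\le1$, while (i) gives $\int|G_{1+it}|^{2p}\,dx\le C$. At $\alpha=2/s$ we have $G_\alpha=\prod_j\mathcal E_jg_j$.

The harmonic measure of the right edge of the strip, seen from $\alpha$, has the form $\alpha\mu$ with $\mu$ a probability measure. By subharmonicity,
$$\log|G_\alpha(x)|\le\alpha\int\log|G_{1+it}(x)|\,d\mu(t).$$
Jensen's inequality gives $|G_\alpha(x)|^{ps}\le\int|G_{1+it}(x)|^{2p}\,d\mu(t)$. Integrating in $x$ proves (14).

Finally, $r\ge s'$ and $U_j$ is bounded, so $\|g_j\|_{L^{s'}}\le C\|g_j\|_{L^r}$. Hölder's inequality on $B(0,R)$ passes from the exponent $ps$ to the exponent $q/d=s/(d-1)$ at the cost of a factor $CR^{(d/s)(d-1-1/p)}$. This is at most $CR^\varepsilon$ when $p$ is close enough to $\frac1{d-1}$. ∎
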